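# Quantum isometry groups of arbitrary free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhowmick and Skalski computed the quantum isometry group of the dual of a free group, and later work extended this to most free products of cyclic groups. We treat free products of arbitrary finitely generated groups, with arbitrary finite generating sets of the factors. We determine exactly when the quantum isometry group is the free product of those of the factors, and exactly when that of a free power is a free wreath product. Both results follow from a structure theorem, valid for every finitely generated group, in terms of the blocks of the Cayley graph.

## 1. Introduction

A *marked group* is a nontrivial group $\Gamma$ with a finite generating set $S=S^{-1}$, $e\notin S$. Its Cayley graph $\Pi$ has edges $\{g,gs\}$. A free product is marked by the union of the generating sets. Free and cyclic groups carry their standard markings unless we say otherwise.

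The quantum isometry group $G(\Gamma)$ of [BhS] is the universal compact quantum group acting on $\mathbb C[\Gamma]$ and preserving the trace and the word length. Its universal C\*-algebra $Q(\Gamma)$ is generated by the entries of a unitary $u=(u_{st})_{s,t\in S}$, and the action is $\lambda_t\mapsto\sum_s\lambda_s\otimes u_{st}$. We write $*$ for Wang's free product [Wa] and $\wr_*$ for Bichon's free wreath product [Bi].

### Previous results

- Bhowmick and Skalski [BhS, Theorem 5.1] presented $Q(\mathbb F_n)$ by partial isometries whose range projections form a magic unitary. Banica and Skalski [BS1] placed it in a family $H^+(a,b)$, found its intertwiners, and showed that this magic unitary generates a copy of the algebra of $S_{2n}^+$.
- Banica and Skalski [BS2] computed $G(\mathbb Z_s^{*N})$ for $s\ne4$, and the law of its character for $s\geq5$. Mandal [Ma] treated $s=4$ and gave free wreath product descriptions.
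- Goswami and Mandal [GM, §2] raised the question of when $G(\Gamma_1*\cdots*\Gamma_k)=G(\Gamma_1)*\cdots*G(\Gamma_k)$. They settled free products of cyclic groups with no factor $\mathbb Z_2$ or $\mathbb Z_4$ [GM, Theorem 3.1], and some further special cases.
- Rollier and Vaes [RV] gave a Tannakian presentation of $Q(\Gamma)$ for every $\Gamma$. They described its representation category by homomorphism counts from planar graphs into the whole of $\Pi$.

To my knowledge, no free product formula was known for general factors.

### Blocks

A *block* of $\Pi$ is a maximal connected subgraph without a cut vertex; a bridge counts as a block. We use the following standard facts. Blocks are induced subgraphs and partition the edges. The vertex–block incidence graph is a tree. Two edges at $v$ lie in the same block exactly when their other ends are connected in $\Pi\setminus\{v\}$.

Let $X=X(\Gamma)$ be the finite set of blocks containing $e$. The sets $S_x=S\cap x$ partition $S$, and $x(s)$ denotes the block with $s\in S_{x(s)}$.

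For a finite connected rooted planar graph $K$, let $f_K(x)$ be the number of homomorphisms $K\to x$ sending the root to $e$. In general, two rooted graphs have the same *type* if all such rooted counts agree. Let $Y_1,\dots,Y_r$ be the type classes in $X$, and put $N_j=|Y_j|$.

We call two connected locally finite graphs *quantum isomorphic* if they have the same type for some choice of roots. By [MR, RV], this agrees with the definition by magic unitaries.

### New results

**Theorem A.**

1. *For any marked groups $\Gamma_1,\Gamma_2$, the natural inclusion $G(\Gamma_1)*G(\Gamma_2)\subset G(\Gamma_1*\Gamma_2)$ is an equality if and only if no block of the Cayley graph of $\Gamma_1$ is quantum isomorphic to a block of that of $\Gamma_2$.*

2. *For any marked group $\Lambda$ and $N\ge2$, the natural inclusion $G(\Lambda)\wr_*S_N^+\subset G(\Lambda^{*N})$ is an equality if and only if the Cayley graph of $\Lambda$ has no cut vertex. This holds for every marking of every freely indecomposable group, except $(\mathbb Z,\{\pm1\})$.*

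3. *Let $\Gamma=\mathbb F_a*\mathbb Z_2^{*b}*\Lambda_1*\cdots*\Lambda_k$, where the $\Lambda_i$ are freely indecomposable marked groups other than $\mathbb Z_2$ and $(\mathbb Z,\{\pm1\})$. Sort the $\Lambda_i$ by quantum isomorphism of their Cayley graphs. Let the classes have representatives $\Delta_j$ and sizes $n_j$. Then $G(\Gamma)$ is monoidally equivalent to*
$$H^+(a,b)*\mathop{*}_j\big(G(\Delta_j)\wr_*S_{n_j}^+\big).$$
*The two are isomorphic if the factors within each class are isomorphic as marked groups.*

Here $H^+(a,b)$ is given by a universal unitary, indexed by the marking of $\mathbb F_a*\mathbb Z_2^{*b}$, whose entries are partial isometries with $u_{st}^*=u_{s^{-1}t^{-1}}$. By Grushko's theorem, every nontrivial finitely generated group has markings of the form in (3).

The structure theorem needs some notation. Let $V=\ell^2(S)$. For a word $w=(s_1,\dots,s_n)$ put $e_w=e_{s_1}\otimes\cdots\otimes e_{s_n}$. We identify $w$ with the walk $e,s_1,s_1s_2,\dots$. The word is *closed* if the walk ends at $e$, and *confined* if the walk lies in one block. Put
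$$\kappa_n=\sum_{\substack{|w|=n\\ \text{closed, confined}}}e_w,\qquad P_x=\sum_{s\in S_x}e_s\otimes e_{s^{-1}},\qquad \varepsilon=\sum_{x\in X}P_x\otimes P_x .$$

An *$n$-diagram* is a finite connected plane multigraph $K$ with a marked corner of its outer face, whose outer boundary walk $v_0,\dots,v_n=v_0$ has length $n$. Bridges are traversed twice. Define
$$T_K=\sum_\varphi e_{\varphi(v_0)^{-1}\varphi(v_1)}\otimes\cdots\otimes e_{\varphi(v_{n-1})^{-1}\varphi(v_n)},$$
where $\varphi$ runs over the homomorphisms $K\to\Pi$ with $\varphi(v_0)=e$ and **image in a single block**. If $K$ has a loop, then $T_K=0$.

Let $C_n\subset V^{\otimes n}$ be the span of the $T_K$; in particular $C_1=0$. For a noncrossing partition $\pi\in NC(n)$, let $C_\pi=\bigotimes_{I\in\pi}C_{|I|}$, with each factor placed on the legs in the part $I$.

**Theorem B.** *Let $\Gamma$ be any marked group.*

1. *$Q(\Gamma)$ is the universal C\*-algebra generated by a unitary $u$ whose tensor powers fix $\varepsilon$ and all $\kappa_n$.*

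2. *The element $p_{xy}=\sum_{t\in S_y}u_{st}u_{st}^*$ does not depend on $s\in S_x$. The matrix $p=(p_{xy})_{x,y\in X}$ is a magic unitary. The Hopf \*-algebra it generates is canonically that of $S_{N_1}^+*\cdots*S_{N_r}^+$. In particular, $p_{xy}\neq0$ if and only if $x,y$ have the same type.*

3. *We have $\operatorname{Fix}(u^{\otimes n})=\sum_{\pi\in NC(n)}C_\pi$. The sum is direct for all $n$ if and only if every $N_j\ge4$. In that case the $n$-th free cumulant of $\chi=\sum_su_{ss}$ is $\dim C_n$.*

4. *If there is a type-preserving bijection $X(\Gamma)\to X(\Gamma')$, then $G(\Gamma)$ and $G(\Gamma')$ are monoidally equivalent, with $u$ corresponding to $u'$.*

For $\mathbb F_n$ the blocks are edges, and parts (1) and (2) reduce to the theorem of Bhowmick and Skalski (see §7). The theorems reduce the problem to blocks. They do not compute $G(\Gamma)$ when $\Pi$ is itself a block.

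The homomorphism vectors come from [MR, RV]. Decorated noncrossing partitions were used for free wreath products by Lemeux and Tarrago [LT]. For finite graphs, Freslon, Meunier and Pournajafi [FMP] used walk counts to show that magic unitaries respect blocks. Our $u$ is not a magic unitary, so a different argument is needed. It is Lemma 1 below.

## 2. Tensor preliminaries

Let $m_n$ be the sum of the $e_w$ over closed words of length $n$. Thus $m_2=\kappa_2=\sum_se_s\otimes e_{s^{-1}}$. We use the following result of [RV] (Theorem C there, together with their identification with the quantum group of [BhS]):

> $Q(\Gamma)$ is the universal C\*-algebra generated by a unitary $u$ such that $u^{\otimes n}$ fixes $m_n$ for every $n$.

For a unitary $u$, the relation for $n=2$ says that $u_{st}^*=u_{s^{-1}t^{-1}}$.

A *planar family* is a sequence of subspaces $D_n\subset V^{\otimes n}$, with $D_0=\mathbb C$ and $m_2\in D_2$, closed under four operations:

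- tensor product;
- cyclic rotation of the legs;
- contraction of two adjacent legs by $m_2^*$;
- the antilinear reflection $e_w^\dagger=e_{w^{-1}}$.

Woronowicz's Tannaka–Krein duality [Wo] gives the following. The universal unitary fixing a set of tensors that includes $m_2$ defines a compact quantum group. Its fixed spaces form the smallest planar family containing that set. In particular, $F_n:=\operatorname{Fix}(u^{\otimes n})$ is the planar family generated by the $m_n$.

A planar family is closed under inserting one member between two legs of another. We say that an operator $T:V^{\otimes k}\to V^{\otimes l}$ *belongs to* the family if $\sum_wTe_w\otimes e_{w^{-1}}$ does. By insertion and contraction, applying such a $T$ to consecutive legs preserves the family. The operators belonging to $F$ are exactly the intertwiners.

## 3. The quantum group permutes the blocks

A nonempty closed word is *first-return* if its walk visits $e$ only at its two ends. Let $b_n$ be the sum of the $e_w$ over first-return words of length $n$. Then
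$$m_n=b_n+\sum_{0<k<n}b_k\otimes m_{n-k},\tag{1}$$
so $b_n\in F_n$ by induction.

**Lemma 1.** *The space $A=\operatorname{span}\{P_x:x\in X\}$ is invariant under $u^{\otimes2}$.*

*Proof.* For $n\ge2$ define intertwiners $V^{\otimes2}\to V^{\otimes n}$ by
$$L_n\xi=(1\otimes m_2^*\otimes1^{\otimes n-1})(\xi\otimes b_n),\qquad L_n'\xi=(1^{\otimes n-1}\otimes m_2^*\otimes1)(b_n\otimes\xi).$$
It suffices to prove that $A=\bigcap_n\ker(L_n-L'_n)$.

Write $\xi=\sum\xi(s,t)\,e_s\otimes e_t$. Let $w=(s_1,\dots,s_n)$ have walk $e,y_1,\dots,y_n$.

- The coefficient of $e_w$ in $L_n\xi$ is $\xi(s_1,y_1^{-1}y_n)$ if $y_1^{-1}y_n\in S$ and $y_n\notin\{y_1,\dots,y_{n-1}\}$. Otherwise it is $0$.
- The coefficient of $e_w$ in $L'_n\xi$ is $\xi(y_{n-1},s_n)$ if $y_{n-1}\in S$ and $e\notin\{y_1,\dots,y_{n-1}\}$. Otherwise it is $0$.

Suppose $st\ne e$, and take $w=(s,s^{-1},s,t)$, whose walk is $e,s,e,s,st$. The two coefficients are $\xi(s,t)$ and $0$. So every vector in the common kernel has the form $\xi=\sum_sf(s)\,e_s\otimes e_{s^{-1}}$. For such a vector,
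$$(L_n-L'_n)\xi=\sum_{w\text{ first-return}}\big(f(s_1)-f(s_n^{-1})\big)e_w .$$
As $n$ varies, the pairs $(s_1,s_n^{-1})$ that occur are exactly the pairs of neighbours of $e$ that are connected in $\Pi\setminus\{e\}$. So all these expressions vanish if and only if $f$ is constant on each $S_x$. ∎

Write $u^{\otimes2}(P_y\otimes1)=\sum_xP_x\otimes p_{xy}$, so that $p$ is a representation. Identify $e_s\otimes e_{t^{-1}}$ with the $(s,t)$ matrix unit. Then $P_x$ is the projection onto $\ell^2(S_x)$, and $u^{\otimes2}$ is conjugation by $u$. Hence
$$u(P_y\otimes1)u^*=\sum_xP_x\otimes p_{xy}.\tag{2}$$
This gives the formula for $p_{xy}$ in Theorem B(2). It also shows that the $p_{xy}$ are projections with $\sum_yp_{xy}=1$.

Normalising the $P_x$ shows that the matrix with entries $(|S_x|/|S_y|)^{1/2}p_{xy}$ is unitary. Thus $\sum_y(|S_x|/|S_y|)p_{xy}=1$, which forces $p_{xy}=0$ unless $|S_x|=|S_y|$. So $p$ itself is unitary, and is therefore a magic unitary.

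Multiplying (2) on the right by $u$, and then taking adjoints, gives
$$p_{x(s),y}\,u_{st}=\delta_{y,x(t)}u_{st},\qquad u_{st}\,p_{x(s^{-1}),y}=\delta_{y,x(t^{-1})}u_{st}.\tag{3}$$

The map $\iota:\mathbb C^X\to V^{\otimes2}$, $e_x\mapsto P_x$, intertwines $p$ with $u^{\otimes2}$. A magic unitary fixes $\sum_xe_x\otimes e_x$, so $\varepsilon\in F_4$.

## 4. The presentation: proof of B(1)

Let $E$ be the projection of $V^{\otimes2}$ onto the span of the confined words. These are the $(s,t)$ with $x(s^{-1})=x(t)$. The vector $\sum_wEe_w\otimes e_{w^{-1}}$ is a rotation of $\varepsilon$. So $E$ belongs to a planar family exactly when $\varepsilon$ does.

Applying $E$ to each pair of consecutive legs of $m_n$ gives $\kappa_n$. Thus the planar family $D$ generated by $\varepsilon$ and the $\kappa_n$ is contained in $F$. For the reverse inclusion, by (1) it suffices to show that $b_n\in D_n$.

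Let $\beta_n$ be the sum of the $e_w$ over confined first-return words of length $n$. Then
$$\kappa_n=\beta_n+\sum_{0<k<n}E_{k,k+1}(\beta_k\otimes\kappa_{n-k}),$$
so $\beta_n\in D_n$.

Consider a first-return walk whose first edge lies in the block $x$. If it leaves $x$ at a vertex $v$, it can re-enter $x$ only at $v$. So it decomposes uniquely into two kinds of pieces:

- a first-return walk inside $x$, which we call the skeleton;
- at each interior position $v$ of the skeleton, a possibly empty sequence of first-return loops at $v$ whose first edges are not in $x$.

Conversely, such loops avoid $x\setminus\{v\}$, so any such data give a first-return walk.

Fix the length $k$ of the skeleton and the positions and lengths of the loops. The sum of the corresponding $e_w$ is obtained from $\beta_k$ as follows. In each gap, insert the loops from last to first. To insert a loop of length $l$, place $b_l$ immediately after the preceding skeleton leg. Then apply $1-E$ to that leg and the first leg of $b_l$.

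Since $l<n$, induction shows that this vector lies in $D_n$. Summing over the finitely many choices gives $b_n\in D_n$. Hence $D=F$, which proves B(1). ∎

## 5. Fixed vectors

**Lemma 2.** $C_n\subset F_n$.

*Proof.* We show that $T_K\in F_n$ for loopless $K$, by induction on the number of edges. A single edge gives $m_2$. Attaching a leaf at a corner amounts to inserting $m_2$ and applying $E$ to one new leg and the adjacent old leg. Together with rotation, this handles trees.

If $K$ is not a tree, some edge separates the outer face from an inner face, say of length $d\ge2$. Delete this edge to get a connected diagram $K'$. In the boundary walk, the edge is replaced by the other $d-1$ sides of that face.

Let $M:V^{\otimes d-1}\to V$ send $e_w$ to $e_s$ if the product of $w$ is an element $s\in S$, and to $0$ otherwise. Then $\sum_wMe_w\otimes e_{w^{-1}}=m_d$, so $M$ is an intertwiner. Since blocks are induced subgraphs, applying $M$ to those $d-1$ legs of $T_{K'}$ gives $T_K$. ∎

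Call $\bigotimes_{I\in\pi}T_{K_I}\in C_\pi$ an *elementary vector*.

**Lemma 3.** *Tensor products, rotations and reflections of elementary vectors are elementary. Contracting legs $i,i+1$ has the following effect.*

- *If $\{i,i+1\}$ is a part, with diagram $K$, that part is replaced by the scalar $\sum_xf_K(x)$.*
- *Otherwise the result is elementary. Its partition is obtained by merging the parts containing $i$ and $i+1$ and deleting these two points.*

*In all cases the resulting diagrams do not depend on $\Gamma$.*

*Proof.* We may regard $T_K$ as a sum over homomorphisms into single blocks, taken modulo left translation. So rotation moves the marked corner, and reflection mirrors the diagram. The claims about tensor products and about a part $\{i,i+1\}$ are immediate.

Suppose both legs lie in one part of size at least $3$. For size $3$ the result is zero, because there are no closed words of length $1$. Otherwise, rotate so that the two legs are the steps $v_0v_1$ and $v_1v_2$. Contraction imposes $\varphi(v_0)=\varphi(v_2)$ and erases these steps.

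To realise this by a diagram, draw a new edge from the corner $v_0$ to the corner $v_3$ in the outer face, cutting off a quadrilateral. Then identify $v_0$ with $v_2$ across the quadrilateral, if they are distinct vertices. The new edge is now parallel to $v_2v_3$, so it imposes no further condition. This diagram gives the contracted vector.

Suppose the two legs lie in different parts. These parts do not cross. So, in the cyclic order starting at $i+1$, all legs of one precede all legs of the other. Place the two diagrams side by side, with the two relevant boundary edges facing each other. Join corresponding ends of these edges by two disjoint arcs, and contract the arcs. An edge of $\Pi$ lies in only one block, so the glued diagram gives the contracted vector, up to rotation. ∎

**The first assertion of B(3).** By Lemma 3, the spaces $\sum_\pi C_\pi$ form a planar family. It contains $\kappa_n$, which comes from an $n$-cycle. It contains $\varepsilon$, which comes from a two-edge path marked at its middle vertex. So it contains $F$, by §4. Conversely, $C_\pi$ is obtained from the spaces $C_k$ by repeated insertion, so $C_\pi\subset F_n$ by Lemma 2. ∎

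**Proof of B(4).** The inner product of elementary vectors $\xi,\eta$ is obtained from $\xi\otimes\eta^\dagger$ by $n$ nested contractions. By Lemma 3, it is zero or a product of numbers $\sum_xf_K(x)$, with graphs $K$ independent of $\Gamma$. These numbers agree for $\Gamma$ and $\Gamma'$.

Matching elementary vectors with the same diagrams therefore defines unitaries $F_n\to F_n'$. They commute with the four operations of §2. So they preserve composition, tensor products and adjoints of intertwiners, and define a unitary monoidal equivalence. ∎

## 6. Completion of the proof of Theorem B

Joining rooted graphs at their roots multiplies the functions $f_K$. So their span $\mathcal T$ is a unital algebra. It separates types, and hence consists of all functions on $X$ that are constant on each $Y_j$. For a $2$-diagram $K$ we have $\iota^*T_K=f_K$, so $\iota^*C_2\subset\mathcal T$.

We claim that for $k\ge1$,
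$$\sum_xf(x)P_x^{\otimes k}\in C_{2k}\iff f\in\mathcal T.\tag{4}$$
For $f=f_K$, take a star with $k$ edges, marked at its centre. Double one edge, and draw $K$ inside the resulting digon with its root at the centre. This diagram gives the vector in (4).

Conversely, contract $k-1$ of the factors $P_x$ and apply $\iota^*$. This shows that $x\mapsto f(x)|S_x|^k$ lies in $\mathcal T$. The number $|S_x|$ depends only on the type, so $f\in\mathcal T$.

### Proof of B(2)

By (4) with $k=1$, the matrix $p$ fixes the indicator function of each $Y_j$. So $p_{xy}=0$ for $x,y$ of different types. The Hopf \*-algebra generated by $p$ is therefore a quotient of that of $H=S_{N_1}^+*\cdots*S_{N_r}^+$. By Tannaka–Krein duality, it remains to show that every vector $z$ fixed by $p^{\otimes k}$ is fixed by $H$.

The operator $R=\iota\iota^*$ corresponds to the vector $\varepsilon\in C_4$. It has range $A$ and is an invertible intertwiner on $A$. Hence $\iota^{\otimes k}z\in R^{\otimes k}F_{2k}$.

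By Lemma 3, $R^{\otimes k}$ sends an elementary vector to a multiple of an elementary vector $\bigotimes_I\eta_I$ in which each pair $\{2i-1,2i\}$ lies in one part. The image lies in $A^{\otimes k}$. If it is nonzero, each $\eta_I$ therefore lies in $A^{\otimes|I|/2}$. Since $\eta_I$ is supported on confined words, it equals $\sum_xf(x)P_x^{\otimes|I|/2}$ for some $f$. By (4), $f\in\mathcal T$.

So $z$ is a linear combination of noncrossing products of vectors $\sum_xf(x)e_x^{\otimes l}$ with $f\in\mathcal T$. All of these are fixed by $H$. ∎

### Directness in B(3)

For $\pi\in NC(n)$, let $t_\pi\in(\mathbb C^N)^{\otimes n}$ be the sum of the basis tensors whose indices are constant on the parts of $\pi$. Then $\langle t_\pi,t_\sigma\rangle=N^{|\pi\vee\sigma|}$, where the join is taken among all partitions. It is well known that the $t_\pi$ are linearly independent for $N\ge4$; see [LT, §1.1].

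Suppose some $N_j\le3$. For large $k$ we have $|NC(k)|>3^k$, so the vectors $t_\pi\in(\mathbb C^{Y_j})^{\otimes k}$ are linearly dependent. By (4), their images under $\iota^{\otimes k}$ are nonzero vectors in distinct summands. So the sum is not direct.

Now suppose all $N_j\ge4$. For $N\in\{1,4\}$, choose a connected union of blocks $\Pi_N\subset\Pi$ containing $e$ with the following property. At each of its vertices $v$, and for each $j$, exactly $N$ of its blocks through $v$ have type $j$ when rooted at $v$. Such a subgraph can be built outwards from $e$, because the vertex–block incidence graph is a tree.

Let $\Theta_N$ be the projection onto the span of the words whose walks stay in $\Pi_N$. For $\zeta\in C_2$, put $\omega(\zeta)=\sum_j(\iota^*\zeta)(x_j)$, where $x_j\in Y_j$ is arbitrary.

Let $\xi$ be elementary, and let $c$ contract legs $i,i+1$.

- If $\{i,i+1\}$ is not a part, then $c\,\Theta_N\xi=\Theta_Nc\,\xi$. Indeed, in every contributing word, the edge erased by $c$ lies in the same block as a surviving step. So the walk stays in $\Pi_N$ if and only if the shortened walk does.
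- If $\{i,i+1\}$ is a part carrying $\zeta$, then $c\,\Theta_N\xi=N\omega(\zeta)\,\Theta_N\xi'$, where $\xi'$ is $\xi$ with that part removed. This follows from the defining property of $\Pi_N$ at the vertex where the part is attached.

Take elementary vectors $\xi\in C_\pi$ and $\eta\in C_\sigma$. Both are supported on closed words. So $\langle\Theta_N\xi,\Theta_N\eta\rangle$ is obtained from $\Theta_N(\xi\otimes\eta^\dagger)$ by $n$ nested contractions. Unless a zero diagram vector appears, the second case occurs exactly once for each part of $\pi\vee\sigma$. Therefore, with $t_\pi\in(\mathbb C^4)^{\otimes n}$,
$$\langle\Theta_4\xi,\Theta_4\eta\rangle=4^{|\pi\vee\sigma|}\langle\Theta_1\xi,\Theta_1\eta\rangle=\langle\Theta_1\xi\otimes t_\pi,\Theta_1\eta\otimes t_\sigma\rangle.\tag{5}$$

For $\sigma=\pi$, the same computation gives $\langle\Theta_1\xi,\Theta_1\eta\rangle=\prod_{I\in\pi}\langle\xi_I,\eta_I\rangle'$, where
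$$\langle\xi_I,\eta_I\rangle'=\sum_jN_j^{-1}\sum_{w:\,x(s_1)\in Y_j}\xi_I(w)\overline{\eta_I(w)}$$
and $s_1$ is the first letter of $w$. This form is positive definite, so $\Theta_1$ is injective on $C_\pi$.

Suppose $\sum_\pi\xi_\pi=0$ with $\xi_\pi\in C_\pi$. Then (5) gives $\sum_\pi\Theta_1\xi_\pi\otimes t_\pi=0$. The $t_\pi$ are independent, so each $\Theta_1\xi_\pi=0$, and hence each $\xi_\pi=0$. The sum is direct.

Finally, $\chi$ is self-adjoint, and its $n$-th moment in the Haar state is
$$\dim F_n=\sum_{\pi\in NC(n)}\prod_{I\in\pi}\dim C_{|I|}.$$
This is the free moment–cumulant formula. Theorem B is proved. ∎

## 7. Proof of Theorem A

The Cayley graph of a free product is a tree-like union of translates of the Cayley graphs of the factors. So $X$ is the disjoint union of the sets $X$ of the factors. Likewise, $\varepsilon$ and $\kappa_n$ are the sums of the corresponding vectors of the factors.

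### Part (1)

By B(1), the assignment $u\mapsto u_1\oplus u_2$ defines a surjection $Q(\Gamma_1*\Gamma_2)\to Q(\Gamma_1)*Q(\Gamma_2)$. This is the natural inclusion of quantum groups.

Every rooted block is a translate of a block rooted at $e$. So the condition in (1) says that no $x\in X(\Gamma_1)$ has the type of a $y\in X(\Gamma_2)$.

If the condition holds, then $u$ is a direct sum of two unitaries, by B(2) and equation (3). Each of them fixes the vectors $\varepsilon,\kappa_n$ of its own factor. So B(1) gives an inverse to the surjection.

If it fails for a pair $x,y$, then $p_{xy}$ lies in the kernel. It is nonzero by B(2). ∎

### Part (2)

The algebra of $G(\Lambda)\wr_*S_N^+$ is universally generated by $N$ copies $v^i$ of the fundamental matrix of $Q(\Lambda)$ and a magic unitary $(q_{ij})$, with the entries of $v^i$ commuting with all $q_{ij}$. The matrix $U=(v^iq_{ij})_{i,j}$ is a unitary representation, and its entries generate this algebra.

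For a fixed vector $\xi$ of $G(\Lambda)$, let $\xi^{(i)}$ be its copy in the $i$-th factor. Since $q_{ij}q_{kj}=\delta_{ik}q_{ij}$ and $\sum_jq_{ij}=1$, the vector $\sum_i\xi^{(i)}$ is fixed by the corresponding tensor power of $U$. By B(1), the assignment $u\mapsto U$ defines a surjection. This is the natural inclusion.

*Suppose there is no cut vertex.* Then $X(\Lambda^{*N})=\{1,\dots,N\}$. Write $u=(u^{ij})$ as an $N\times N$ array of matrices. Equation (3) reads
$$p_{ik}u^{ij}=\delta_{jk}u^{ij}=u^{ij}p_{ik}.$$
Put $v^i=\sum_ju^{ij}$. Its entries commute with the $p_{ij}$, and $v^ip_{ij}=u^{ij}$.

We have $v^iv^{i*}=\sum_ju^{ij}u^{ij*}=1$. Multiplying $\sum_ku^{kj*}u^{kj}=1$ on the right by $p_{ij}$ gives $u^{ij*}u^{ij}=1\otimes p_{ij}$. Summing over $j$ gives $v^{i*}v^i=1$. So $v^i$ is unitary.

Moreover $(v^i)^{\otimes n}=\sum_j(u^{ij})^{\otimes n}$, and $\kappa_n=\sum_jm_n(\Lambda)^{(j)}$. Take the component of the invariance relation for $\kappa_n$ in which all legs lie in the $i$-th factor. It says that $(v^i)^{\otimes n}$ fixes $m_n(\Lambda)$. So the $v^i$ and $p$ satisfy the relations of the free wreath product, and they define the inverse map.

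*Suppose there is a cut vertex.* Choose $x\ne x'$ in $X(\Lambda)$. The two elements
$$\sum_{y\in X(\Lambda)}p_{(1,x),(1,y)}\qquad\text{and}\qquad\sum_{y\in X(\Lambda)}p_{(1,x'),(1,y)}$$
both map to $q_{11}$. By B(2), the transposition of $(1,x)$ and $(2,x)$ defines a character of the algebra generated by $p$. It takes the values $0$ and $1$ on these elements. So the surjection is not injective.

*Freely indecomposable groups.* Let $\Lambda$ be freely indecomposable, and suppose its Cayley graph has more than one block. Then $\Lambda$ acts on the vertex–block tree without inversions, with trivial edge stabilisers, and without a fixed point. By Bass–Serre theory [Se], it is a free product of a free group and vertex stabilisers. Hence $\Lambda\cong\mathbb Z$.

In $\mathbb Z$, generators $s,t$ with $t\ne\pm s$ are connected through $s+t\neq0$. If $|S|>2$, this connects all neighbours of $0$ without passing through $0$, so there is only one block. Hence $S=\{\pm1\}$. ∎

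### Part (3)

For $\mathbb F_a*\mathbb Z_2^{*b}$ the Cayley graph is a tree, so each $S_x$ is a singleton. The odd $\kappa_n$ vanish, and $\kappa_{2k}$ is obtained from $m_2^{\otimes k}$ by applying $E$ to consecutive legs.

By B(1), the relations on the unitary $u$ are therefore $u_{st}^*=u_{s^{-1}t^{-1}}$ and $[E,u^{\otimes2}]=0$. The second says that $u_{st}^*u_{s't'}=0$ whenever exactly one of $s=s'$ and $t=t'$ holds. It implies
$$u_{st}^*=u_{st}^*\sum_{t'}u_{st'}u_{st'}^*=u_{st}^*u_{st}u_{st}^*,$$
so the entries are partial isometries.

Conversely, suppose the entries are partial isometries. Their range projections sum to $1$ along each row and column, so they are orthogonal there. This gives the second relation. Hence $G(\mathbb F_a*\mathbb Z_2^{*b})=H^+(a,b)$. For $b=0$ this is the theorem of [BhS].

In general, B(4) lets us replace each $\Lambda_i$ by the representative of its class, up to monoidal equivalence. If the factors in each class are isomorphic, this changes nothing. The Cayley graphs of the $\Delta_j$ are single blocks of pairwise different types, and none has the type of an edge. Now apply (1) repeatedly, and then (2). ∎

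## 8. Consequences

**Corollary 4 (all free products of cyclic groups).** *For any $a,b\geq0$ and multiplicities $n_s$, finitely many of them nonzero,*
$$G\Big(\mathbb F_a*\mathbb Z_2^{*b}*\mathop{*}_{s\ge3}\mathbb Z_s^{*n_s}\Big)\cong H^+(a,b)*\mathop{*}_{s\ge3,\ n_s>0}\big(G(\mathbb Z_s)\wr_*S_{n_s}^+\big).$$

*Proof.* For $3\le s<s'$, the cycles of lengths $s$ and $s'$ have different numbers of closed walks of length $s$ at a vertex. So they have different types, and A(3) applies. ∎

This includes all the cases with $\mathbb Z_2$ and $\mathbb Z_4$ excluded from [GM, Theorem 3.1].

**Corollary 5 (law of the character).** *In A(3), assume that all $n_j\ge4$, and that $2a+b$ is $0$ or at least $4$. Let $\mu_j$ be the law of the character of $G(\Delta_j)$. Let $\mu_0=\frac12(\delta_1+\delta_{-1})$ if $2a+b>0$, and $\mu_0=0$ otherwise. Then $\chi$ is compound free Poisson: its free cumulants are the moments of $\mu_0+\sum_j\mu_j$.*

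*Proof.* By B(4), we may replace $\mathbb F_a*\mathbb Z_2^{*b}$ by $\mathbb Z_2^{*(2a+b)}$, and each $\Lambda_i$ by its representative. The Haar state of a free product is the free product state [Wa]. By A(1), it therefore suffices to treat $\Lambda^{*N}$, where $N\ge4$ and the Cayley graph of $\Lambda$ is one block.

For such a $\Lambda$, inserting one diagram vector into another gives the vector of their one-point union. So $C_n(\Lambda)=F_n(\Lambda)$. Also $C_n(\Lambda^{*N})=\{\sum_i\xi^{(i)}:\xi\in C_n(\Lambda)\}$. By B(3), the $n$-th free cumulant is $\dim F_n(\Lambda)$, which is the $n$-th moment of the character of $G(\Lambda)$. ∎

For $\mathbb Z_s^{*N}$ this is the law found in [BS2]. The arXiv version of that paper states it for all $N\ge2$, but a restriction on $N$ is needed. For $s\ge7$, the character of the dihedral group $G(\mathbb Z_s)$ has second, fourth and sixth moments $1,3,10$, and its lower odd moments vanish. Call its law $\mu$. For $N=2$, A(2) gives the law $\frac12\delta_0+\frac12(\mu\boxplus\mu)$, whose sixth moment is $31$. The compound free Poisson law has sixth moment $33$.

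**Nonstandard markings of free groups.** Let $B$ be a connected graph on $\{0,\dots,k\}$, $k\geq 1$, without a cut vertex. Let $g_1,\dots,g_k$ freely generate $\mathbb F_k$, put $g_0=e$, and take
$$S=\{g_i^{-1}g_j: i,j\text{ adjacent in }B\}.$$
The Cayley graph is the union of the translates of a copy of $B$ on $\{g_0,\dots,g_k\}$. The incidence graph of vertices and translates is a tree: contracting the incidences given by $g_0$ yields the standard Cayley tree. So the rooted blocks at $e$ are the $(B,i)$ for $0\le i\le k$. This has two consequences.

- Take $B$ to be an $n$-cycle. By B(4) and A(2), the quantum isometry group of the marked free group $\langle a_1,\dots,a_n\mid a_1\cdots a_n\rangle$ is monoidally equivalent to $G(\mathbb Z_n)\wr_*S_n^+$, for every $n\geq3$.
- There are finite graphs that are quantum isomorphic but not isomorphic [A+]. Adding two universal vertices to each preserves this and makes them $2$-connected. So "quantum isomorphic" cannot be replaced by "isomorphic" in A(1).
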